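\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Vt}{\widetilde V}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\sh}{sh}
\begin{document}

\title{Tight contact structures on toroidal manifolds\\
and the Bennequin inequality%
\footnote{AMS classification: 57R17, 53D10. Keywords: universally tight
contact structure, Giroux torsion, transverse knot, toroidal manifold.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Colin and of Honda, Kazez and
Mati\'c on the infinitude of universally tight contact structures on
toroidal $3$-manifolds. The structures are told apart by the Bennequin
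inequality for unknots in the universal cover.

\medskip
\centerline{\bf R\'esum\'e}
\medskip
Nous donnons une preuve courte du th\'eor\`eme de Colin et de Honda, Kazez
et Mati\'c sur les vari\'et\'es toro\"\i dales. L'in\'egalit\'e de
Bennequin pour les n\oe uds triviaux du rev\^etement universel suffit \`a
distinguer les structures construites.
\end{abstract}

\section{Introduction}

An embedded torus in a $3$-manifold is \emph{incompressible} when its
fundamental group injects, and the manifolds which contain one are called
\emph{toroidal}. We give a new proof of the following result of
V.~Colin~\cite{Co2}, obtained independently by K.~Honda, W.~Kazez and
G.~Mati\'c~\cite{HKM2}.

\begin{theorem}\label{main}
Let $V$ be a closed, orientable, irreducible $3$-manifold. If $V$ is
toroidal, its universally tight contact structures fall into infinitely
many isomorphism classes.
\end{theorem}

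The first cases were the $3$-torus and the torus bundles, due to Y.~Kanda
and E.~Giroux~\cite{Ka,Gi}, and then the manifolds containing two
incompressible tori which cannot be made disjoint~\cite{Co1}. In every
proof one adds torsion along a torus, and the difficulty is to show that
this changes the structure. For this, \cite{Co2} uses the classification of
tight structures on the thickened torus and on the half-space, the
Jaco--Shalen--Johannson decomposition, and the finiteness theorems
of~\cite{Co1}. The proof in~\cite{HKM2} combines the first of these
classifications with the theory of bypasses. F.~Bourgeois and
Colin~\cite{BC} later used contact homology, which shows that the
structures are not isotopic but does not in general show that they are not
isomorphic.

We replace all of these tools by one observation, Lemma~\ref{winding}.
Suppose that a transverse unknot in the universal cover crosses a layer of
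torsion in two distant places. Inside the layer, a contactomorphism can
carry one strand around the other. The knot stays trivial, and each circuit
raises its self-linking number by~$2$. The Bennequin inequality therefore
bounds the number of circuits, and so the torsion. The use of this
inequality in a covering space goes back to~\cite{Ka,Gi,Co1}.
From~\cite{Co2} we take the idea of exhausting a lifted surface with only
positive singularities by pieces with transverse boundary.

The examples are hypertight structures of the kind found by Colin and
Honda~\cite{CH}. We include a short construction of them. It uses Gabai's
hierarchies and the three classical results gathered in
Theorem~\ref{classical}, but no approximation theorem for foliations and no
gluing theorem for tight structures.

\medskip
We now fix the vocabulary. The manifold $V$ is connected and oriented, and
its universal cover $\Vt$ is contractible. Contact structures are positive
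and cooriented. A structure $\xi$ is \emph{tight} if no embedded disc is
tangent to it all along its boundary, and \emph{universally tight} if its
lift to $\Vt$, also written $\xi$, is tight.

An oriented curve is \emph{transverse} if the contact form is positive on
it. We allow corners, since they can be rounded within this class. Pushing
a transverse knot $K\subset\Vt$ along a nowhere zero section of $\xi$ on
$\Vt$ gives a parallel copy, whose linking number with $K$ is the
\emph{self-linking number} $\slk(K)$. It is invariant under transverse
isotopy. Suppose that $K$ is the oriented boundary of an embedded disc $D$.
The \emph{singularities} of $D$ are the points where $TD=\xi$; they are
positive if the orientations agree, and negative otherwise. If they are
nondegenerate, and $\iota_\pm$ is the sum of the indices of those of each
sign, then
\begin{equation}\label{index}
\slk(K)=\iota_--\iota_+=-1+2\iota_- .
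\end{equation}
The \emph{Bennequin inequality}, in Y.~Eliashberg's form, says that
$\slk(K)\le-1$ for every transverse unknot in a tight
structure~\cite{Be,El}. These facts, and the $C^0$-approximation of arcs by
transverse arcs, can be found in~\cite{Ge}.

Write $(v,t)$, with $v=(x,y)$, for the points of $\R^2\times I$ or
$T^2\times I$, where $T^2=\R^2/\Z^2$. A form
$\mu_t=\mu_1(t)\,dx+\mu_2(t)\,dy$ is contact exactly when the line
$\ker\mu_t\subset\R^2$ rotates with nonzero speed. We call such a form, and
its kernel, \emph{linear}. It \emph{makes $k$ turns} if the line rotates
through at least $2\pi k$. These notions are unaffected by affine changes
of $v$ and by changes of the parameter $t$.

Giroux's \emph{torsion} $\Tor(\xi,T)$ along an incompressible torus $T$ is
the supremum of the $k$ such that $\xi$ is linear and makes $k$ turns on
some embedded $T^2\times I$ with levels isotopic to $T$ (or $0$ if there is
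none). The supremum $\Tor(\xi)$ over all $T$ depends only on the isomorphism
class of $\xi$.

\section{Two lemmas on torsion}

\subsection{Contact shears}

A path $w:I\to\R^2$ defines a \emph{shear} $\Psi(v,t)=(v+w(t),t)$. Since
$\Psi^*\mu_t=\mu_t+\mu_t(w'(t))\,dt$, the shear preserves a linear form
whenever $w'(t)\in\ker\mu_t$ for all $t$.

\begin{lemma}\label{shear}
Suppose that $\mu_t$ makes $m$ turns on $I$. Every polygonal path with $m$
edges can be followed as closely as we like by a path $w:I\to\R^2$ which has
the same endpoints, is constant near each end of $I$, and satisfies
$w'(t)\in\ker\mu_t$.
\end{lemma}

\begin{proof}
It is enough to treat one edge and one turn. Choose the parameter so that
$(\cos t,\sin t)$ spans $\ker\mu_t$. This vector is parallel to the edge at
some interior point $t_0$. Set $w'(t)=f(t)(\cos t,\sin t)$, where $f$ is a
suitable multiple of a narrow bump function symmetric about $t_0$.
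\end{proof}

\subsection{Winding one strand around another}

Let $\xi$ be universally tight. Let $\phi_u:\R^2\times I\to\Vt$, with
$u\in[0,1]$ and $I$ compact, be an isotopy of embeddings which is
equivariant for an identification of $\Z^2$ with a subgroup $G$ of
$\pi_1V$. In the applications $\phi_0$ is a slab that we know, and $\phi_1$
contains the torsion that we want to bound. Denote by $Z$ the union of the
images of the $\phi_u$, and define the \emph{shadow} of $A\subset\Vt$ by
\[
\sh(A)=\{v\in\R^2:\ \phi_u(v,t)\in A\text{ for some }u\text{ and }t\}.
\]
We have $\sh(gA)=\sh(A)+g$ for $g\in G$. The map
$(u,v,t)\mapsto\phi_u(v,t)$ is proper. Hence $Z$ is closed, a compact set
$A$ has a compact shadow, and a small neighbourhood of $A$ has its shadow
in a small neighbourhood of $\sh(A)$.

\begin{lemma}\label{winding}
Let $K\subset\Vt$ be a transverse unknot, divided into arcs $K'$ and $K''$
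by two points outside $Z$. Let $\Pi\subset\R^2$ be a polygonal loop with
$m$ edges, based at $0$. Assume that:
\begin{enumerate}
\item[(i)] $\phi_0^{-1}(K')$ and $\phi_0^{-1}(K'')$ are the graphs of smooth
maps $p,q:I\to\R^2$;
\item[(ii)] $\sh(K')+\Pi$ is disjoint from $\sh(K'')$, and $p(t)+\Pi$ winds
once around $q(t)$;
\item[(iii)] $I$ contains $l$ intervals with disjoint interiors, over each
of which $\phi_1^*\xi$ is linear and makes $m$ turns.
\end{enumerate}
Then $\slk(K)\le-1-2l$.
\end{lemma}

\begin{proof}
On each of the $l$ intervals let $w$ follow $\Pi$ as in Lemma~\ref{shear},
always in the same direction, and set $w=0$ elsewhere. We take $w$ so close
to $\Pi$ that $\sh(K')+w(I)$ misses $\sh(K'')$. Let $\Psi$ be the
corresponding shear, and extend $\Psi_u=\phi_u\Psi\phi_u^{-1}$ to $\Vt$ by
the identity. By the condition on shadows,
\[
K_u=\Psi_u(K')\cup K''
\]
is embedded for every $u$. Let $\sigma$ be a nowhere zero section of $\xi$
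on $\Vt$, and frame $K_u$ by $(\Psi_u)_*\sigma$ on the first arc and by
$\sigma$ on the second. This gives an isotopy of framed knots. We compare
its two ends.

For $u=0$, identify $\R^2$ with $\mathbb C$ and put, in the coordinates
$\phi_0$,
\[
\kappa(t)=\frac{p(t)+w(t)-q(t)}{p(t)-q(t)},\qquad
\Theta(v,t)=\bigl(q(t)+\kappa(t)(v-q(t)),\,t\bigr).
\]
The loop $\kappa$ in $\mathbb C^*$ has degree $\pm l$ and equals $1$ near
$\partial I$. So $\Theta$ extends by the identity to a diffeomorphism of
$\Vt$. It sends $K$ to $K_0$, which is therefore an unknot, and the framing
$\Theta_*\sigma$ of $K_0$ has linking number $\slk(K)$. On the levels
$\R^2\times\{t\}$, which are transverse to both strands, the differential of
$\Theta$ is multiplication by $\kappa(t)$, whereas that of $\Psi$ is the
identity. Our framing thus differs from $\Theta_*\sigma$ by $l$ full twists
on each strand, all of the same handedness. Its linking number is
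$\slk(K)\pm2l$. Reversing the direction of travel along $\Pi$ changes the
sign, and we choose the direction which gives $+$.

For $u=1$, the map $\Psi_1$ is a contactomorphism. Replacing $w$ by $sw$,
$s\in[0,1]$, joins it to the identity through contactomorphisms supported
in $Z$. Hence $K_1$ is transverse, and its framing is homotopic to
$\sigma$. So $K_1$ is a transverse unknot with $\slk(K_1)=\slk(K)+2l$, and
the Bennequin inequality gives the result.
\end{proof}

If the distance between $\sh(K')$ and $\sh(K'')$ is large compared with
their diameters, then (ii) holds with $m=3$: take for $\Pi$ an equilateral
triangle centred at one of the points $q(t)-p(t)$.

\section{Cutting the manifold along tori}

By Kneser--Haken finiteness, $V$ contains a finite maximal family $(T_i)$
of disjoint, pairwise non-parallel incompressible tori. Let $N_i$ be
disjoint tubular neighbourhoods of the $T_i$. Removing their interiors
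leaves irreducible \emph{pieces} with incompressible boundary. Let $X$ be
the union of the pieces which are not interval bundles over the torus or the
Klein bottle, and let $Y$ be the closure of $V\setminus X$. The lifts of the
$T_i$ are planes, and they cut up $\Vt$ along the pattern of a tree.

An incompressible torus $T\subset V$ is in one of two configurations:
\begin{itemize}
\item[a)] it is isotopic to none of the $T_i$;
\item[b)] it is isotopic to some $T_i$. We speak of case $b_1)$ if $X$ is
empty, and of case $b_2)$ otherwise.
\end{itemize}

\begin{lemma}\label{oneline}
In configuration a), after an isotopy of $T$, some lift of $T$ meets some
lift of a $T_i$ transversally along a single line, which covers a circle of
$T\cap T_i$.
\end{lemma}

\begin{proof}
Make $T$ transverse to $\bigcup T_i$ with as few circles of intersection as
possible. There is at least one, because the family is maximal. By
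incompressibility and irreducibility the circles are essential, and they cut
$T$ into annuli, none of which is boundary-parallel in $V$ cut along
$\bigcup T_i$. A spanning arc of such an annulus cannot be homotoped into
the boundary with its ends fixed~\cite[\S5]{Wa}. The successive strips of a
lift of $T$ therefore trace a path without backtracking in the tree, and
such a path crosses each edge at most once.
\end{proof}

We shall use the following remark twice. If $G,H$ are subgroups of $\pi_1V$
and $C_1,C_2\subset\Vt$ are compact, then
\begin{equation}\label{cocompact}
GC_1\cap HC_2\subset(G\cap H)\,C_3\quad\text{for some compact }C_3 .
\end{equation}
Indeed, if $gC_1$ meets $hC_2$ then $g^{-1}h$ lies in a finite set, and two
pairs $(g,h)$ with the same value of $g^{-1}h$ differ by left multiplication
by an element of $G\cap H$.

\begin{lemma}\label{ray}
Let $P\ne Q$ be boundary planes of one component $\widetilde X$ of the
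preimage of $X$, with stabilisers $G$ and $H$. Identify $(Q,H)$ with
$(\R^2,\Z^2)$. For every compact $C\subset\Vt$, a ray of irrational slope in
$Q$ meets $GC$ in a compact set.
\end{lemma}

\begin{proof}
Suppose that $G\cap H$ has rank two. The aspherical manifold
$\widetilde X/(G\cap H)$ then has two boundary tori, each generating its
second homology. They are homologous, so this manifold is compact. Thus a
boundary torus of a component of $X$ has finite index in the fundamental
group of that component. By~\cite[Theorem~10.5]{He1} the component is an
interval bundle, which was excluded. So $G\cap H$ has rank at most one.
By~\eqref{cocompact}, $GC\cap Q$ stays at bounded distance from a line of
rational slope.
\end{proof}

\section{A sequence of hypertight structures}

If $X$ is not empty, we treat its components one at a time, and we assume
until the end of Lemma~\ref{form} that it is connected.

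The kernel of $H_1(\partial X;\mathbb Q)\to H_1(X;\mathbb Q)$ is isotropic,
so it contains the whole homology of no boundary torus. Hence a generic
class in $H^1(X;\Z)$ is nonzero on each of these tori. Represent its dual by
an incompressible surface of minimal Thurston norm, whose boundary curves
are essential and coherently oriented on each torus. Discard the closed
components and call the result $S$. No component of $S$ is a disc. Cutting
$X$ along $S$ gives a taut sutured manifold, whose sutures are the annuli of
$\partial X\setminus S$ (see \cite{Ga} or \cite[\S3]{HKM2}). None of its
boundary components is a sphere, so the next theorem applies to each of its
components.

A sutured manifold $(M,\gamma)$ without closed components is \emph{annular}
if $\gamma$ consists of annuli and meets every component of $\partial M$. As
usual, $R_+$ and $R_-$ denote the two parts of $\partial M$ outside
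$\gamma$.

\begin{theorem}[{\cite{Ga,HKM1}; see \cite[Th\'eor\`eme 2.1]{CH}}]
\label{hierarchy}
A connected, taut, annular sutured manifold with $H_2(M,\partial M)\neq0$
can be reduced to copies of $(D^2\times I,\partial D^2\times I)$ by finitely
many sutured decompositions, through annular sutured manifolds, in such a
way that every boundary curve of every decomposing surface crosses the
sutures, in essential arcs.
\end{theorem}

The next proof is Gabai's spiralling construction. We go through it because
we need to know that every leaf reaches the boundary.

\begin{lemma}\label{foliation}
There is a smooth cooriented foliation $\F$ of $X$, transverse to
$\partial X$, all of whose leaves meet $\partial X$. Near $S$ it is a
product with $S$ as a level, and on each boundary torus it is transverse to
a fibration by circles which meet each curve of $\partial S$ on that torus
once.
\end{lemma}

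\begin{proof}
Going up the hierarchy, we give each $(M,\gamma)$ a foliation with three
properties: $R_\pm$ are unions of leaves, with holonomy infinitely tangent
to the identity; $\gamma$ is fibred by intervals transverse to the leaves;
every leaf meets $\gamma$. The first property makes the gluings below
smooth. On $D^2\times I$ we take the horizontal discs.

Suppose that $(M',\gamma')$ is obtained from $(M,\gamma)$ by decomposing
along $F$, and is already foliated. The annuli of $\gamma'$ are made of the
pieces of $\gamma\setminus F$ and of one rectangle $a\times[0,1]$, a
\emph{riser}, for each arc $a$ of $F\cap R_\pm$. After an isotopy the risers
are unions of fibres, and no fibre joins the two copies of $F$. Glue these
copies back together. Then $R_+$ appears as a staircase, made of risers and
of a part $R_+^\circ$ tangent to the leaves, namely $R_+$ cut along the arcs
$a$.

Place $R_+^\circ\times[0,\infty)$, foliated horizontally, on this part. Each
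arc $a$ gives two walls $a\times[0,\infty)$, one at the foot of its riser
and one at the top. Glue the first to the riser for heights $z\le1$, and to
the second by $z\mapsto z-1$ for $z\ge1$. Then add $R_+$ as a union of
leaves at $z=\infty$. In the transverse coordinate $1/\log z$, its holonomy
is infinitely tangent to the identity. Do the same along $R_-$. We have only
added collars, so we recover $(M,\gamma)$, and the old fibres join up with
the vertical lines to fibre $\gamma$. Every component of $R_\pm^\circ$
touches $\partial R_\pm$, so all the added leaves meet $\gamma$. An old leaf
meets either a piece of $\gamma$ or a riser, and in the second case it
continues into an added leaf. This completes the induction.

Finally, rebuild $X$ by inserting a foliated product $S\times I$, and close
up the fibres into circles across $\partial S\times I$.
\end{proof}

Present each component of $S$ as one disc with bands attached along disjoint
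arcs. A \emph{ribbon form} is a $1$-form $\lambda$ on $S$ with nondegenerate
zeros and $d\lambda>0$, which is positive along $\partial S$ and along the
boundaries of these discs. To find one, first choose $\lambda$ along the
edges, so small on the attaching arcs that its integral around each band is
positive. This is the only condition needed to extend it over the faces with
$d\lambda>0$.

The following lemma is essentially due to Colin and Honda~\cite{CH}. We
obtain it by one linear perturbation in the sense of~\cite{ET}, carrying
positivity along the leaves as is done there. J.~Zung~\cite{Zu} treats the
harder case of foliations of closed manifolds.

\begin{lemma}\label{form}
There is a contact form $\alpha$ on $X$ with the following properties:
\begin{itemize}
\item near each boundary torus there are coordinates in which
$\alpha=dy+t\,dx$, the boundary is an irrational level of $t$, and $S$ is a
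union of levels of $y$;
\item $\alpha$ induces a ribbon form on $S$;
\item the Reeb field is transverse to a foliation as in
Lemma~\ref{foliation}.
\end{itemize}
\end{lemma}

\begin{proof}
Attach ends $\partial X\times[0,\infty)$ and extend $\F$ and $S$ as
products. Choose positive coordinates $(s,x,y)$ on the ends, with
$s\in[0,\infty)$, and a defining form $\alpha_0$ of $\F$, such that
$\alpha_0=dy-h(x,y)\,dx$ on the ends and $\alpha_0=dz$ on a product
neighbourhood $S\times[-\eta,\eta]$. On the ends of this neighbourhood,
$z-y$ is locally constant. We look for a $1$-form $\beta$ with
\begin{equation}\label{positive}
\alpha_0\wedge d\beta>0,\qquad
\alpha_0\wedge d\beta+\beta\wedge d\alpha_0>0 .
\end{equation}
Both expressions are linear in $\beta$, so we may add up forms for which
they are nonnegative.

Complete a ribbon form $\lambda$ along its Liouville flow, so that on each
end of $S$ it is a positive constant times $e^s dx$. Let $\chi(z)\ge0$ be
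positive exactly on $(-\eta,\eta)$. For $\chi(z)\lambda$, both expressions
equal $\chi\,dz\wedge d\lambda$.

Any point of $X$ outside $S\times(-\eta,\eta)$ lies on an embedded ray in
its leaf which runs to $\partial X$ and then follows $\partial_s$. Take a
thin tube around the ray, disjoint from $S$. Extend $s$ and $x$ from the end
to positive coordinates $(s,x,z)$ on the tube, with $s$ running along it and
$\alpha_0=f\,dz$, where $f>0$ does not depend on $s$ for $s\ge0$. For a form
$g\,dx$, the two expressions are $fg_s$ and $fg_s-gf_s$ times
$ds\wedge dx\wedge dz$. Take
\[
g=e^{cs}\chi_1(s)\chi_2(x,z),\qquad c>\sup|f_s/f| .
\]
Here $\chi_1$ rises from $0$ to $1$ at the start of the tube, before the
given point, and $\chi_2$ is a bump function on the cross-section. Both
expressions are then nonnegative, and positive wherever $g>0$.

By compactness, the sum $\beta$ of $\chi(z)\lambda$ and finitely many of
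these forms satisfies~\eqref{positive} on $X$, and hence also on the ends.
There $\beta=b\,dx$ with $b_s>0$ and $b\to\infty$, and
$\beta\wedge d\beta=0$. So $\alpha=\alpha_0+\varepsilon\beta$ is contact for
small $\varepsilon>0$. Its Reeb field is transverse to $\F$, because
$\alpha_0\wedge d\alpha>0$. On the ends we can replace $s$ by the coordinate
$t=\varepsilon b-h$, and then $\alpha=dy+t\,dx$. Truncate at a large
irrational value of $t$. On $S$ the form $\alpha$ is a constant multiple of
$\lambda$. It is still a ribbon form once the attaching arcs have been
prolonged, slightly tilted, across the added collars.
\end{proof}

We now extend $\alpha$ to $V$. On a piece $T^2\times I$ take any linear
form. A piece which is an interval bundle over the Klein bottle is the
quotient of $T^2\times[-1,1]$ by $(x,y,t)\mapsto(x+\frac12,-y,-t)$, and
there we take $\cos t\,dx-\sin t\,dy$. Every diffeomorphism of $T^2$ is
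isotopic to a linear one, so each $N_i$ has a product structure compatible
with the affine coordinates on both sides. Given $n\ge1$, join the two germs
by a linear form which makes $n$ turns on $N_i$. Call the resulting contact
structure $\xi_n$.

\begin{theorem}\label{classical}\leavevmode
\begin{enumerate}
\item {\rm(Novikov \cite{No})} If every leaf of a smooth cooriented
foliation of a closed oriented $3$-manifold meets a closed transversal, then
no closed transversal is contractible.
\item {\rm(Hofer \cite{Ho})} On a closed $3$-manifold, every Reeb field of a
contact structure which is not tight has a contractible periodic orbit.
\item {\rm(Thurston, Hempel \cite{He2})} The fundamental group of a Haken
manifold is residually finite.
\end{enumerate}
\end{theorem}

It follows, as in~\cite{BC}, that \emph{$\xi_n$ is universally tight}. The
Reeb field of a linear form is tangent to the levels and constant on each of
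them. So it preserves $X$ and $Y$, and its periodic orbits in $Y$ are not
contractible. Those in $X$ are transverse to $\F$. Every leaf of $\F$ meets
a transverse circle in $\partial X$, so Novikov's theorem applies to the
double of $X$. These orbits are therefore not contractible in $X$, nor in
$V$, as $\partial X$ is incompressible. By Hofer's theorem, $\xi_n$ is tight
on every finite cover of $V$. By residual finiteness, every compact subset
of $\Vt$ embeds in one of these covers.

\begin{theorem}\label{finite}
For every $n\ge1$, $\Tor(\xi_n)$ is finite.
\end{theorem}

Theorem~\ref{main} is an immediate consequence. By construction
$\Tor(\xi_n)\ge n$, so this isomorphism invariant takes infinitely many
values on the sequence $(\xi_n)$.

\section{Proof of Theorem~\ref{finite}}

Fix $n$ and write $\xi=\xi_n$. We show that $\Tor(\xi,T)\le2$ in
configuration~a), and that $\Tor(\xi,T)$ is finite in configuration~b). This
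is enough, since b) concerns only finitely many isotopy classes.

Suppose that $\Tor(\xi,T)\ge k\ge1$, and let $T^2\times I$ be any
parametrised tubular neighbourhood of a torus isotopic to $T$. Tubular
neighbourhoods are unique up to isotopy, and diffeomorphisms of $T^2$ are
isotopic to linear ones. So there is an isotopy $\Phi_u$ of $V$, starting at
the identity, such that $\Phi_1^*\xi$ is linear and makes $k$ turns on this
neighbourhood. Its lift to $\Vt$ commutes with $\pi_1V$. In each case
$\phi_u$ will be the restriction of this lift to a slab invariant under
$G=\pi_1T$, and it remains to find a knot for Lemma~\ref{winding}.

Each component of the preimage of $Y$ is a slab $\R^2\times J$ on which
$\xi$ is linear, and its stabiliser acts affinely on the factor $\R^2$. The
dilations $\delta_j(v,t)=(jv,t)$, $j\ge1$, are contactomorphisms of this
slab.

\subsection{Configuration a)}

Let $P$ be the lift of $T$ given by Lemma~\ref{oneline}, and let $\Sigma$ be
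the lift of $N_i$ which it crosses. After an isotopy of $T$ and an affine
change of coordinates, $P\cap\Sigma=\{y=0\}$. For $\phi_0$ take the lift
around $P$ of a thin neighbourhood of $T$, with levels that meet $\Sigma$ in
the levels of $y$. The elements of $G$ which preserve $\Sigma$ form an
infinite cyclic group of translations in the direction of $x$.
By~\eqref{cocompact}, $|y|$ is bounded on $Z\cap\Sigma$, say by $c$.

Take a Darboux chart with form $dz+r^2d\theta$, centred at a point of $P$
inside $\Sigma$ where $\xi$ is transverse to $P$. A small circle
$K=\{z=0,\ r=\varepsilon\}$ is a transverse unknot with $\slk(K)=-1$, and it
crosses $P$ transversally at two points. After a perturbation, these points
have different values of $x$.

For large $j$, the set $\delta_jK\cap\{|y|\le c\}$ consists of two arcs on
which $y$ is a coordinate. Their diameters stay bounded as $j\to\infty$,
while the distance between them tends to infinity. They therefore lie in
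translates $g'C$ and $g''C$ of a fixed compact set, with $g',g''\in G$ and
$g''-g'\to\infty$. Their shadows have bounded diameter and move apart. If
$k\ge3$, Lemma~\ref{winding} applies with a triangle and gives
$\slk(\delta_jK)\le-3$, whereas $\slk(\delta_jK)=-1$. So $k\le2$.

\subsection{Configuration b)}

\subsubsection{Case $b_1)$}

Here $\Vt=\R^2\times\R$, and we can choose $t$ so that
$\xi=\ker(\cos t\,dx-\sin t\,dy)$. The lifts of the neighbourhood $N_i$ of
$T=T_i$ form a sequence of slabs. Deck transformations preserve the number
of turns between two levels. Hence there is a constant $c$, independent of
$k$, such that any $\nu$ consecutive lifts span a slab of height at most
$c\nu$.

Take such a slab for $\phi_0$. Then (iii) of Lemma~\ref{winding} holds with
$m=3$ and $l=\nu\lfloor k/3\rfloor$. By equivariance, $Z$ lies in the slab
spanned by $\nu+r$ consecutive lifts, where $r$ does not depend on $\nu$.
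Choose $t_0<t_1$ with $\cos t_0=-1$, $\cos t_1=1$,
$Z\subset\{t_0<t<t_1\}$ and $t_1-t_0\le c(\nu+r)+4\pi$. For $j>2$, consider
the disc
\[
(s,t)\longmapsto\bigl(js+(1-2s)\sin t,\ (1-2s)\cos t,\ t\bigr),
\qquad (s,t)\in[0,1]\times[t_0,t_1].
\]
The induced form is $j\cos t\,ds+(1-2s)\,dt$. So the boundary $K$, oriented
upwards along $s=0$, is transverse, and there are $(t_1-t_0)/\pi$
singularities, all nondegenerate. By~\eqref{index},
$\slk(K)\ge-(t_1-t_0)/\pi$.

The horizontal edges of $K$ miss $Z$. The shadows of the two other sides
have bounded diameter and move apart as $j\to\infty$. Lemma~\ref{winding}
gives $2\nu\lfloor k/3\rfloor\le c(\nu+r)/\pi+4$. Letting $\nu\to\infty$, we
obtain $\lfloor k/3\rfloor\le c/2\pi$.

\subsubsection{Case $b_2)$}

Let $\Sigma=\R^2\times[t_-,t_+]$ be a component of the preimage of $Y$ which
contains a lift of $T$. The group $G=\Z^2$ acts on it by translations. Its
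boundary planes $P_\pm$ bound two different components $\widetilde X_\pm$ of
the preimage of $X$. Choose lifts $S_\pm\subset\widetilde X_\pm$ of
components of $S$, with boundary lines $L_\pm\subset P_\pm$. Our knot will
bound a disc made of a rectangle in $\Sigma$ and two large pieces of
$S_\pm$.

\medskip\noindent{\bf The rectangle.}
After a change of coordinates by a shear (Lemma~\ref{shear}), both lines
$L_\pm$ pass through $v=0$. Let $a_\pm\in\Z^2$ generate their stabilisers,
with $a_-$ following the boundary orientation of $L_-$ and $a_+$ opposing
that of $L_+$. Join $a_-$ to $a_+$ by a path $e(t)$, $t\in[t_-,t_+]$,
constant near its ends, whose image is an embedded arc or a point in
$\R^2\setminus\{0\}$. Let $\Pi$ be a polygonal loop based at $0$ which
avoids this image and winds once around it, and let $m$ be its number of
edges.

Orient the rectangle $\{(s\,e(t),t):0\le s\le1\}$ so that its boundary goes
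up along $s=0$. Make the sides $s=0$ and $s=1$ transverse by a $C^0$-small
isotopy which fixes the horizontal edges. Near these edges it is enough to
tilt the sides within the vertical planes through $L_\pm$. We obtain a
rectangle $D_0$, which we may take with nondegenerate singularities, and
whose sides we call $\ell'$ and $\ell''$. Their projections
$\bar\ell',\bar\ell''$ to $\R^2$ are close to $0$ and to the image of $e$,
so
\begin{equation}\label{apart}
(\bar\ell'+\Pi)\cap\bar\ell''=\emptyset .
\end{equation}
Let $\iota$ be the sum of the indices of the negative singularities of
$D_0$. For $\phi_0$ take a thin slab just below $P_+$, over which $\ell'$
and $\ell''$ are graphs. \emph{None of these choices depends on $k$.} We
shall prove that $\lfloor k/m\rfloor\le-\iota$.

\medskip\noindent{\bf The two pieces of surface.}
We describe the upper piece; the lower one is treated in the same way. The
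surface $S_+$ is simply connected, and its discs and bands are arranged
along a tree with no vertex of valence one. Each boundary line follows a
geodesic of this tree. Each boundary plane $Q$ of $\widetilde X_+$ contains
at most one of these lines, because $S_+$ separates $\widetilde X_+$ while
the lifts of $\partial S$ in $Q$ are coherently cooriented. If $Q$ contains
a boundary line $L\ne L_+$, we choose one side of $L$ in $Q$. The lines
tangent to $\xi\cap TQ$, which have irrational slope, identify that side
with $L\times[0,\infty)$.

A \emph{cut} is an attaching arc of a band of $S_+$, together with the rays
$\{o\}\times[0,\infty)$ from those of its endpoints $o$ which are not on
$L_+$. The cuts form a locally finite family in $\Vt$. By Lemma~\ref{ray},
each of them meets $Z$ in a compact set.

Fix bands $B'$ and $B''$ along $L_+$, on either side of the origin, with
$B''$ on the side of $a_+$. For an integer $j\ge1$, consider the part of
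$S_+$ which lies between $B'$ and the translate of $B''$ by $ja_+\in G$.
Inside it, let $\Delta_+$ be the union of the discs and bands of a finite
subtree, large enough to touch both of these bands. Then $\Delta_+$ is a
disc containing the segment $[0,ja_+]$ of $L_+$. Its boundary consists of
attaching arcs and of segments of boundary lines, at most one on each line.
This boundary is transverse and all the singularities of $\Delta_+$ are
positive, because $\alpha$ induces a ribbon form. Two of the attaching arcs
in $\partial\Delta_+$ belong to the two chosen bands, and we call their cuts
\emph{main}. The cuts of the remaining ones are \emph{secondary}. By
enlarging the subtree, we can make the secondary cuts avoid any given
compact set.

\medskip\noindent{\bf The knot.}
By the choice of $a_\pm$, the three pieces of the embedded disc
\[
D=\Delta_-\cup\delta_jD_0\cup\Delta_+
\]
are coherently oriented. Its boundary is transverse, and~\eqref{index} gives
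$\slk(\partial D)=-1+2\iota$, whatever $j$ and $\Delta_\pm$ are.

On each segment of $\partial D$ which lies in a boundary line $L\ne L_\pm$,
choose a concave function $f$, zero at the ends and positive between them.
Replace the segment by the graph of $\tau f$ in $L\times[0,\infty)$. No
other part of $\partial D$ meets this half-plane. As $\tau$ increases from
$0$, we obtain a transverse isotopy of unknots $K_\tau$, so
$\slk(K_\tau)=-1+2\iota$.

Let $A'$ be the union of $\delta_j\ell'$, the two main cuts on its side, and
the two segments of $L_\pm$ which join them to its ends. Define $A''$ in the
same way from $\delta_j\ell''$. As $\tau\to\infty$, the knots $K_\tau$
converge on compact sets to the union of $A'$, $A''$ and the secondary cuts.

\medskip\noindent{\bf The shadows.}
There is a constant $d$, independent of $j$, such that $\sh(A')$ lies within
$d$ of $j\bar\ell'$ and $\sh(A'')$ lies within $d$ of $j\bar\ell''$. To see
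this, note first that where $\phi_u(v,t)$ lies in $\Sigma$, the difference
between its $\R^2$-coordinate and $v$ is continuous and $\Z^2$-periodic,
hence bounded. This deals with $\delta_j\ell'$ and $\delta_j\ell''$. The two
remaining parts of $A'$ have compact shadows and do not depend on $j$. Those
of $A''$ have compact shadows and depend on $j$ only through the
translations $ja_\pm\in G$, and $a_\pm\in\bar\ell''$.

We now make three choices, in order. First, by~\eqref{apart}, take $j$ so
large that $j(\bar\ell'+\Pi)$ is at distance more than $2d+1$ from
$j\bar\ell''$. Then $A''$ misses the compact set
\[
C=\bigl\{\phi_u(v,t):\ \operatorname{dist}\bigl(v,\,j(\bar\ell'+\Pi)\bigr)
\le d+1\bigr\}\subset Z .
\]
Second, take $\Delta_\pm$ so large that the secondary cuts miss $C$ as well.
Third, on each of the two rays of $A'$ mark a point from which on the ray
stays outside $Z$. Divide $K_\tau$ at two points converging to the marked
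ones, into an arc $K'$ containing $\delta_j\ell'$ and an arc $K''$. For
large $\tau$, the arc $K'$ is close to a compact part of $A'$, so $\sh(K')$
lies within $d+1$ of $j\bar\ell'$. Also $K''$ misses $C$, since its limit
does. It follows that $\sh(K')+j\Pi$ is disjoint from $\sh(K'')$.

The knot $K_\tau$ meets the slab $\phi_0$ only along $\delta_j\ell'$ and
$\delta_j\ell''$, and the winding condition holds by the choice of $\Pi$.
Lemma~\ref{winding}, applied to $K_\tau$ and $j\Pi$, gives
\[
-1+2\iota\ \le\ -1-2\lfloor k/m\rfloor .
\]
Since $m$ and $\iota$ do not depend on $k$, the torsion $\Tor(\xi,T)$ is
finite. This proves Theorem~\ref{finite}, and with it Theorem~\ref{main}.
\qed

\begin{thebibliography}{HKM2}

\bibitem[Be]{Be} D.~Bennequin, \emph{Entrelacements et \'equations de
Pfaff}, Ast\'erisque 107--108 (1983), 87--161.

\bibitem[BC]{BC} F.~Bourgeois and V.~Colin, \emph{Homologie de contact des
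vari\'et\'es toro\"\i dales}, Geom. Topol. 9 (2005), 299--313.

\bibitem[Co1]{Co1} V.~Colin, \emph{Sur la torsion des structures de contact
tendues}, Ann. Sci. \'Ecole Norm. Sup. (4) 34 (2001), 267--286.

\bibitem[Co2]{Co2} V.~Colin, \emph{Une infinit\'e de structures de contact
tendues sur les vari\'et\'es toro\"\i dales}, Comment. Math. Helv. 76
(2001), 353--372; arXiv:math/0012085.

\bibitem[CH]{CH} V.~Colin and K.~Honda, \emph{Constructions contr\^ol\'ees
de champs de Reeb et applications}, Geom. Topol. 9 (2005), 2193--2226.

\bibitem[El]{El} Y.~Eliashberg, \emph{Contact $3$-manifolds twenty years
since J.~Martinet's work}, Ann. Inst. Fourier 42 (1992), 165--192.

\bibitem[ET]{ET} Y.~Eliashberg and W.~Thurston, \emph{Confoliations},
University Lecture Series 13, Amer. Math. Soc., 1998.

\bibitem[Ga]{Ga} D.~Gabai, \emph{Foliations and the topology of
$3$-manifolds}, J. Differential Geom. 18 (1983), 445--503.

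\bibitem[Ge]{Ge} H.~Geiges, \emph{An introduction to contact topology},
Cambridge University Press, 2008.

\bibitem[Gi]{Gi} E.~Giroux, \emph{Une infinit\'e de structures de contact
tendues sur une infinit\'e de vari\'et\'es}, Invent. Math. 135 (1999),
789--802.

\bibitem[He1]{He1} J.~Hempel, \emph{$3$-manifolds}, Ann. of Math. Studies
86, Princeton University Press, 1976.

\bibitem[He2]{He2} J.~Hempel, \emph{Residual finiteness for $3$-manifolds},
in: Combinatorial group theory and topology, Ann. of Math. Studies 111,
Princeton University Press, 1987, 379--396.

\bibitem[Ho]{Ho} H.~Hofer, \emph{Pseudoholomorphic curves in
symplectizations with applications to the Weinstein conjecture in dimension
three}, Invent. Math. 114 (1993), 515--563.

\bibitem[HKM1]{HKM1} K.~Honda, W.~Kazez and G.~Mati\'c, \emph{Tight contact
structures and taut foliations}, Geom. Topol. 4 (2000), 219--242.

\bibitem[HKM2]{HKM2} K.~Honda, W.~Kazez and G.~Mati\'c, \emph{Convex
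decomposition theory}, Int. Math. Res. Not. 2002, no.~2, 55--88.

\bibitem[Ka]{Ka} Y.~Kanda, \emph{The classification of tight contact
structures on the $3$-torus}, Comm. Anal. Geom. 5 (1997), 413--438.

\bibitem[No]{No} S.~P.~Novikov, \emph{Topology of foliations}, Trans. Moscow
Math. Soc. 14 (1965), 268--304.

\bibitem[Wa]{Wa} F.~Waldhausen, \emph{On irreducible $3$-manifolds which are
sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\bibitem[Zu]{Zu} J.~Zung, \emph{Reeb flows transverse to foliations},
arXiv:2103.01325.

\end{thebibliography}
\end{document}
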